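\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\V}{\mathcal V}
\newcommand{\Cone}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Tangent cones of Hermitian-Yang-Mills connections and exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
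\maketitle

\begin{abstract}
Chen and Sun showed that the tangent cone of a Hermitian-Yang-Mills connection at a homogeneous isolated singularity is determined by a Harder-Narasimhan-Seshadri filtration. We give a short proof. Stability bounds the vanishing orders of holomorphic sections from below, the determinant forces these bounds to be equalities, and limits of wedge products of sections then produce the stable summands of the tangent cone. The graded sheaf need not be reflexive. With one more estimate, the argument also identifies the limit connection at an arbitrary isolated singularity.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a K\"ahler manifold. Call a closed subset of $X$ \emph{thin} if its Hausdorff measure in real codimension four is locally finite. An \emph{admissible Hermitian-Yang-Mills (HYM) connection} on $X$ is the Chern connection $A$ of a Hermitian holomorphic bundle $(\E,H)$, defined off a thin set, such that
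$$\sqrt{-1}\Lambda_\omega F_A=c\cdot\Id,\qquad |F_A|\in L^2_{loc}(X)$$
for a constant $c$. By Bando-Siu \cite{BS}, $\E$ extends to a reflexive sheaf on $X$.

We are interested in $A$ near an isolated singular point, so we take $X$ to be the unit ball $B\subset\C^n$, $n\geq3$, and the point to be $0$. The \emph{tangent cones} $(\E_\infty,A_\infty)$ of $A$ are the Uhlenbeck limits of its pull-backs under $z\mapsto\lambda_jz$, for sequences $\lambda_j\to0$ (see Section \ref{s:cones}). The problem is to show that they do not depend on the sequence, and to compute them from $\E$. Jacob-S\'a Earp-Walpuski \cite{JSW} solved it when $\E$ is the pull-back of a direct sum of stable bundles on $\CP$. Chen-Sun \cite{CS1} found the answer beyond this case.

To describe it, recall that a torsion-free sheaf $\uE$ on $\CP$ has a \emph{Harder-Narasimhan-Seshadri filtration}
\begin{equation}\label{e:HNS}
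0=\uE_0\subset\uE_1\subset\cdots\subset\uE_l=\uE .
\end{equation}
Its factors $Q_i=\uE_i/\uE_{i-1}$ are torsion-free and stable, and their slopes $\mu_i=\mu(Q_i)=\deg Q_i/\rk Q_i$ satisfy $\mu_1\geq\cdots\geq\mu_l$. One writes $Gr^{HNS}(\uE)=\bigoplus_iQ_i$.

We use the following conventions.
\begin{itemize}
\item The coordinates satisfy $\omega=\omega_0+O(|z|^2)$, where $\omega_0=\sqrt{-1}\p\bp|z|^2$. On $\CP$ we use $\omega_{FS}=\sqrt{-1}\p\bp\log|z|^2$, and $\deg\OO(1)=1$. We write $B_r=\{|z|<r\}$.
\item We assume $c=0$ on $B$. This is arranged by replacing $H$ with $e^fH$, where $f$ is a multiple of a K\"ahler potential. The tangent cones are unaffected.
\item $\pi:\C^n\setminus\{0\}\to\CP$ is the projection $z\mapsto[z]$, and $\iota:\C^n\setminus\{0\}\to\C^n$ is the inclusion.
\item For a stable torsion-free sheaf $Q$ on $\CP$, the \emph{HYM cone} $\Cone(Q)$ is the sheaf $\iota_*\pi^*Q^{**}$ with the metric $|z|^{2\mu(Q)}\pi^*\underline H$ and its Chern connection. Here $\underline H$ is an admissible HYM metric on $Q^{**}$.
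\end{itemize}

\begin{thm}[Chen-Sun]\label{main}
Let $\uE$ be a holomorphic vector bundle on $\CP$ with filtration \eqref{e:HNS}, and let $A$ be an admissible HYM connection on $\E=(\iota_*\pi^*\uE)|_B$. Then every tangent cone of $A$ at $0$ is gauge equivalent to $\bigoplus_{i=1}^l\Cone(Q_i)$. In particular the tangent cone is unique, and $\E_\infty\cong\iota_*\pi^*(Gr^{HNS}(\uE))^{**}$.
\end{thm}

\begin{rmk}
The main theorem of \cite{CS1} is this statement under the extra hypothesis that $Gr^{HNS}(\uE)$ is reflexive. The hypothesis was removed in \cite{CS2}.
\end{rmk}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The proof also adapts to singularities that are not homogeneous. Let $p:\widehat B\to B$ be the blow-up at $0$, with exceptional divisor $D=\CP$. An \emph{algebraic tangent cone} of $\E$ is a sheaf $\uE=\hE|_D$, where $\hE$ is a reflexive sheaf on $\widehat B$ that agrees with $p^*\E$ off $D$. It is torsion-free, because $\hE$ embeds locally in a free sheaf with torsion-free quotient. It is called \emph{optimal} if $\mu_1-\mu_l<1$. Optimal algebraic tangent cones always exist \cite{CS3}.

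\begin{thm}[Chen-Sun]\label{thm2}
Let $A$ be an admissible HYM connection on a reflexive sheaf $\E$ over $B$ with an isolated singularity at $0$. Let $\uE$ be an optimal algebraic tangent cone of $\E$, with filtration \eqref{e:HNS}. Then every tangent cone of $A$ at $0$ is gauge equivalent to $\bigoplus_{i=1}^l\Cone(Q_i)$.
\end{thm}

When $\uE$ is a stable bundle this is the second theorem of \cite{CS1}. The general statement is conjectured there and proved in \cite{CS4}.

We now explain the proof and compare it with the earlier ones. As in \cite{CS1}, a three-circle argument, which goes back to Donaldson-Sun \cite{DS}, assigns to a holomorphic section $s$ a vanishing order $d(s)$ with respect to $H$. It also shows that $s$ has non-zero homogeneous limits on every tangent cone. Two tasks remain: to compute $d$, and to separate the factors $Q_i$ in the limit.

In \cite{CS1,CS2} the upper bound for $d$ comes from comparison metrics. Their construction uses the asymptotics of the HYM flow, resolution of singularities and a cut-off near the singular set of the filtration. The factors are then separated by orthogonal projections, in $L^2$ in \cite{CS1} and pointwise in \cite{CS2}, and each kind of projection needs a further three-circle theorem. The proof in \cite{CS4} avoids comparison metrics. It builds optimal algebraic tangent cones out of $d$, and then uses compactified moduli spaces of semistable sheaves and of HYM connections.

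Here both tasks are done with wedge products. Let $S_i$ be a family of sections generating $\uE_i$, after a twist. Stability gives $d(S_i)\geq\mu_i$. Wedge together $\rk Q_1$ copies of $S_1$, then $\rk Q_2$ copies of $S_2$, and so on. Each factor $S_i$ raises the order by at least $\mu_i$. The final product lies in the line bundle $\det\E$, whose metric is smooth at $0$, so its order is exactly $\deg\uE=\sum_i\mu_i\rk Q_i$. Hence equality holds at every step. Among the partial products are generators of $\det\uE_i$ and of $\det\uE_{i-1}\otimes Q_i$. These sheaves are stable, and the equality of order and slope makes the corresponding limit maps parallel. The former give a parallel flag in $\E_\infty$, and the latter identify its quotients with the $\Cone(Q_i)$.

This use of wedge products is the contribution of the paper. The other ingredients are known, and are proved here in the form we need. Section \ref{s:convex} and Lemma \ref{l:lower} follow \cite[Sections 3.1 and 3.2.3]{CS1}. That $d$ is finite without the help of a comparison metric is shown in \cite[Section 3.1]{CS4}. The holonomy in Lemma \ref{l:hom} appears in \cite{JSW,CS1}. Producing holomorphic maps as normalized limits of gauge transformations goes back to Donaldson \cite{Don}, and replacing a subsheaf by its determinant line in an exterior power is familiar from the Kobayashi-L\"ubke theorem \cite{Kob}. From gauge theory we quote only Theorems \ref{t:BS} and \ref{t:cone}, the foundational results by which the objects in Theorem \ref{main} are constructed.

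\section{Preliminaries}

\subsection{Reflexive sheaves and admissible metrics}

Holomorphic functions extend across thin sets \cite[Lemma 3]{Shi}. A reflexive sheaf is locally the kernel of a map of free sheaves, so its sections extend across thin sets too. In particular, an isomorphism of reflexive sheaves defined off a thin set extends to an isomorphism. A torsion-free sheaf is locally free off an analytic set of codimension at least two. If $Q$ is stable on $\CP$ then so is $Q^{**}$, and every endomorphism of $Q^{**}$ is a scalar \cite[Chapter V]{Kob}.

\begin{thm}[Bando-Siu {\cite[Theorems 2 and 3]{BS}}]\label{t:BS}\
\begin{enumerate}
\item[(1)] The bundle underlying an admissible HYM connection extends to a reflexive sheaf. The metric extends smoothly to the locally free locus of this sheaf, and every local section of the sheaf has locally bounded norm.
\item[(2)] A stable reflexive sheaf of slope $\mu$ on $(\CP,\omega_{FS})$ has an admissible HYM metric, with $c=(n-1)\mu$.
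\end{enumerate}
\end{thm}

Direct sums, duals, tensor products, exterior powers and parallel sub-bundles of admissible HYM connections with $c=0$ are again of this kind. We always regard them as reflexive sheaves, by (1). A reflexive sheaf of rank one is locally free, so \emph{in rank one the metric is smooth everywhere}.

When $c=0$, a holomorphic section satisfies the Bochner formula
\begin{equation}\label{e:bochner}
\Delta|s|^2=2|\nabla s|^2
\end{equation}
on the locally free locus. The complement is analytic and $|s|$ is locally bounded, so $|s|^2$ is weakly subharmonic across it. Using Lebesgue measure, put
$$\|s\|_r^2=\int_B|s(rz)|^2 .$$
The mean value inequality for the metrics $r^{-2}\omega$ on $B_r$, which have uniformly bounded geometry, gives
\begin{equation}\label{e:mean}
\sup_{B_{\tau r}}|s|\leq C_\tau\|s\|_r\qquad(0<\tau<1,\ 0<r\leq1/2),
\end{equation}
with $C_\tau$ independent of $r$ and $s$.

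\subsection{Tangent cones}\label{s:cones}

\begin{defi}
A \emph{radial sheaf} is a reflexive sheaf on $(\C^n,\omega_0)$ with an admissible HYM connection such that $c=0$ and $\p_r\lrcorner F=0$.
\end{defi}

The next theorem combines Price's monotonicity formula \cite{Pri} with Uhlenbeck compactness \cite{UY,Nak}; see \cite[Section 5.3, Lemma 5.3.1]{Tian}. Its limits are, by definition, the tangent cones of $A$.

\begin{thm}\label{t:cone}
Let $(\E,A)$ be an admissible HYM connection on $B$, smooth away from $0$. Every sequence $\lambda_j\to0$ has a subsequence for which there are a radial sheaf $(\E_\infty,A_\infty)$, a thin set $\Sigma\subset\C^n$ containing $0$ and the singular set of $\E_\infty$, and smooth bundle isometries
$$u_j(z):\E|_{\lambda_jz}\longrightarrow\E_\infty|_z,$$
defined on open sets exhausting $\C^n\setminus\Sigma$, such that $u_j(\lambda_j^*A)\to A_\infty$ in $C^\infty_{loc}(\C^n\setminus\Sigma)$.
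\end{thm}

Direct sums, exterior powers and $\mathcal Hom$ sheaves of radial sheaves are radial. The cone $\Cone(Q)$ is radial as well. Indeed its curvature
$$\sqrt{-1}F=\pi^*\big(\sqrt{-1}F_{\underline H}-\mu(Q)\,\omega_{FS}\cdot\Id\big)$$
is the pull-back of a primitive $L^2$ form, so it is primitive, it is annihilated by $\p_r$, and it is locally $L^2$ since $n\geq3$. The tautological section of $\pi^*\OO(-1)$ shows that $\Cone(\OO(e))$ is the trivial flat line bundle, and that $\Cone(Q(e))\cong\Cone(Q)$ for every integer $e$.

Let $\V$ be a radial sheaf and let $\xi=\sum z_a\,\p/\p z_a$. Since $F$ has type $(1,1)$, we have $\xi\lrcorner F=\bar\xi\lrcorner F=0$. Hence $\nabla_\xi$ takes holomorphic sections to holomorphic sections on the locally free locus, and by extension it acts on the sheaf $\V$. It induces a holomorphic connection on the restriction of $\V$ to each orbit $\C^*z$, $z\neq0$. A coherent sheaf with a connection is locally free, so the fibre dimension of $\V$ is constant along each orbit. Thus the locally free locus of $\V$ is $\C^*$-invariant.

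On this locus let $T_w$, $w\in\C$, denote parallel transport along the paths $e^{tw}z$, $0\leq t\leq1$. A holomorphic section $s$ over a ball $B_R$ is \emph{homogeneous of degree $\nu\in\mathbb R$} if $\nabla_\xi s=\nu s$. In that case
\begin{equation}\label{e:transport}
s(e^wz)=e^{\nu w}\,T_w\,s(z)\qquad(\operatorname{Re}w\leq0).
\end{equation}

\begin{lem}\label{l:hom}
Let $s\neq0$ be a homogeneous section of degree $\nu$ of a radial sheaf. Then $\nu$ is a non-negative rational number. If $\nu=0$, then $s$ is parallel.
\end{lem}

\begin{proof}
By \eqref{e:transport}, $|s(tz)|=t^\nu|s(z)|$ for $0<t\leq1$. Since $|s|$ is bounded near $0$, we get $\nu\geq0$. If $\nu=0$, the subharmonic function $|s|^2$ has the same supremum on $B_{R/2}$ as on $B_R$. It is therefore constant, and $\nabla s=0$ by \eqref{e:bochner}.

The rotation field $\sqrt{-1}(\xi-\bar\xi)$ annihilates $F$, so by Cartan's formula the flow of its horizontal lift preserves the connection. Hence the holonomy $T=T_{2\pi\sqrt{-1}}$ is a parallel unitary automorphism. By \eqref{e:transport}, $\zeta=e^{-2\pi\sqrt{-1}\nu}$ is an eigenvalue of $T$. The corresponding eigenbundle is parallel, of some rank $m\geq1$, and its determinant has holonomy $\zeta^m$ around the circles $\{e^{\sqrt{-1}\theta}z\}$. This determinant has rank one, so its connection is smooth at $0$. Letting $z\to0$ gives $\zeta^m=1$, that is, $m\nu\in\mathbb Z$.
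\end{proof}

Let $G$ be a torsion-free sheaf on $\CP$, and let $\phi:\pi^*G\to\V$ be a holomorphic bundle map defined off a thin subset of $\C^n$. We say that $\phi$ has \emph{weight} $\nu$ if $\nabla_\xi(\phi(\pi^*\underline s))=\nu\,\phi(\pi^*\underline s)$ for all local holomorphic sections $\underline s$ of $G$. It suffices to check this on generators, since $\xi$ annihilates functions pulled back by $\pi$.

\begin{lem}\label{l:schur}
Let $Q$ be stable, let $\V$ be radial, and let $\phi:\pi^*Q\to\V$ be non-zero of weight $\nu$. Then $\nu\geq\mu(Q)$. If $\nu=\mu(Q)$, a constant multiple of $\phi$ is a parallel isometric embedding of $\Cone(Q)$ in $\V$.
\end{lem}

\begin{proof}
On $\Cone(Q)$ we have $\nabla_\xi\pi^*\underline s=\mu(Q)\pi^*\underline s$. So $\phi$ extends to a homogeneous section of degree $\nu-\mu(Q)$ of the radial sheaf $\mathcal Hom(\Cone(Q),\V)$. By Lemma \ref{l:hom}, $\nu\geq\mu(Q)$, and $\phi$ is parallel if equality holds. In that case $\phi^*\phi$ is a parallel, hence holomorphic, endomorphism of $\Cone(Q)$. Its matrix in a pulled-back frame is annihilated by $\xi$. It therefore descends to an endomorphism of $Q^{**}$, and so is a positive scalar.
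\end{proof}

\section{Proof of the main results}

\subsection{Vanishing orders of holomorphic sections}\label{s:convex}

\begin{lem}\label{l:convex}
Let $s\neq0$ be an $L^2$ holomorphic section of a radial sheaf over $B_R$. Then $t\mapsto\log\|s\|_{e^t}$ is convex for $t\leq\log R$. If it is affine with slope $\nu$ on some interval, then $s$ is homogeneous of degree $\nu$.
\end{lem}

\begin{proof}
For holomorphic sections $s_1,s_2$ and $t<\log R$, put $(s_1,s_2)_t=\int_B\langle s_1,s_2\rangle(e^tz)$. The sections $\nabla_\xi s_a$ are holomorphic, hence locally bounded, so we may differentiate along the $\C^*$-action under the integral. Invariance of the integral under rotation gives $(\nabla_\xi s_1,s_2)_t=(s_1,\nabla_\xi s_2)_t$. Therefore $I(t)=(s,s)_t$ satisfies
$$I'=2(\nabla_\xi s,s)_t,\qquad I''=4(\nabla_\xi s,\nabla_\xi s)_t .$$
By Cauchy-Schwarz, $II''\geq(I')^2$. Equality at $t$ forces $\nabla_\xi s=\nu s$ with $\nu=I'(t)/2I(t)$, first on $B_{e^t}$ and then on $B_R$. Convexity extends to $t=\log R$ by continuity.
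\end{proof}

Now let $(\E,A)$ be as in Theorem \ref{t:cone}. By a \emph{family} we mean a finite list $W=(w_1,\dots,w_N)$ of holomorphic sections of some $\Lambda^k\E$ over $B$, not all zero. We regard it as one section of $(\Lambda^k\E)^{\oplus N}$. A linear map and the maps it induces on exterior powers and their direct sums will be denoted by the same letter.

\begin{prop}\label{p:order}
For every family $W$ there is a real number $d(W)$ with the following properties.
\begin{enumerate}
\item[(1)] $\sup_{B_r}|W|=r^{d(W)+o(1)}$ as $r\to0$.
\item[(2)] Given a tangent cone as in Theorem \ref{t:cone}, there are constants $c_j=\lambda_j^{-d(W)+o(1)}$ such that a subsequence of $c_ju_j(\lambda_j^*W)$ converges on $\C^n\setminus\Sigma$ to a non-zero homogeneous section $W^\infty$ of $(\Lambda^k\E_\infty)^{\oplus N}$, of degree $d(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a compactness statement. Suppose that $\lambda_j$ defines a tangent cone, and that $c_j>0$ are such that $c_j\|W\|_{R\lambda_j}$ is bounded. By \eqref{e:mean}, the sections $c_ju_j(\lambda_j^*W)$ are uniformly bounded on $B_r$ for each $r<R$. By elliptic estimates, a subsequence converges in $C^\infty_{loc}(B_R\setminus\Sigma)$ to a holomorphic section $W^\infty$, which extends to $B_R$. As $\Sigma$ has measure zero, Fatou's lemma and dominated convergence give
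\begin{equation}\label{e:norms}
\|W^\infty\|_R\leq\liminf_j c_j\|W\|_{R\lambda_j},\qquad
\|W^\infty\|_r=\lim_j c_j\|W\|_{r_j\lambda_j}\ \text{ if }r_j\to r\in(0,R).
\end{equation}

Put $a_m=\log_2(\|W\|_{2^{-m}}/\|W\|_{2^{-m-1}})$. We claim that $a_m$ has a limit $d\in[-\infty,\infty]$. If not, choose an irrational $\nu$ with $\liminf a_m<\nu<\limsup a_m$. There are $m_j\to\infty$ with $a_{m_j}\leq\nu\leq a_{m_j+1}$, and we may assume that $\lambda_j=2^{-m_j}$ defines a tangent cone. Taking $R=1$ and $c_j=1/\|W\|_{\lambda_j/2}$, we obtain a limit with
$$\|W^\infty\|_1\leq2^\nu,\qquad\|W^\infty\|_{1/2}=1,\qquad\|W^\infty\|_{1/4}\leq2^{-\nu}.$$
By Lemma \ref{l:convex}, both inequalities are equalities and $W^\infty$ is homogeneous of degree $\nu$. This contradicts Lemma \ref{l:hom} and proves the claim.

Since $(\Lambda^k\E)^{\oplus N}$ is torsion-free, its dual has a section $\alpha$ near $0$ such that the holomorphic function $\alpha(W)$ is not identically zero. Both $|\alpha|$ and $|W|$ are bounded near $0$, so
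$$C^{-1}r^{\ord_0\alpha(W)}\leq\|W\|_r\leq C$$
for small $r$. Hence $d$ is finite, and $\|W\|_{2^{-m}}=2^{-m(d+o(1))}$. Together with \eqref{e:mean} this proves (1), with $d(W)=d$.

For (2), choose $m_j$ with $\rho_j=2^{-m_j}/\lambda_j\in[1,2]$, pass to a subsequence with $\rho_j\to\rho$, and put $c_j=1/\|W\|_{2^{-m_j}}$. Since $a_m\to d$, we have $c_j\|W\|_{2^h\rho_j\lambda_j}\to2^{hd}$ for every integer $h$. A diagonal argument gives a limit $W^\infty$ on $\C^n$, and $\|W^\infty\|_{2^h\rho}=2^{hd}$ by \eqref{e:norms}. So $W^\infty$ is non-zero, and it is homogeneous of degree $d$ by Lemma \ref{l:convex}.
\end{proof}

Write $W\wedge W'$ for the list of all products $w\wedge w'$ with $w\in W$ and $w'\in W'$. We have $|W\wedge W'|\leq C|W||W'|$ pointwise. So if these products are not all zero, (1) gives
\begin{equation}\label{e:super}
d(W\wedge W')\geq d(W)+d(W').
\end{equation}
The metric on $\det\E$ is smooth at $0$. So for a section of $\det\E$, (1) shows that $d$ is the usual order of vanishing at $0$.

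\subsection{Proof of Theorem \ref{main}}\label{s:main}

Twisting $\uE$ by $\OO(e)$ changes neither $\E$ nor the cones $\Cone(Q_i)$. We may therefore assume that each $\uE_i$ is generated by finitely many global sections. Let $S_i$ be the family of their pull-backs to $\E$. Put $k_i=\rk\uE_i$ and $e_i=\deg\uE_i$. Starting from $W_0=(1)$ and $\nu_0=0$, define
$$W_k=W_{k-1}\wedge S_i,\qquad\nu_k=\nu_{k-1}+\mu_i\qquad\text{for }k_{i-1}<k\leq k_i .$$
Thus $\nu_{k_i}=e_i$. Each member $w$ of $S_i$ or of $W_k$ is the pull-back of a section $\underline w$ on $\CP$.

Let $U\subset\CP$ be the set where all the $Q_i$ are locally free. Its complement has codimension at least two, and over $U$ the filtration \eqref{e:HNS} is a flag of sub-bundles. By induction on $k$, the sections $\underline w$ with $w\in W_k$ span over $U$ the sub-bundle
\begin{equation}\label{e:G}
G_k=\det\uE_{i-1}\wedge\Lambda^{k-k_{i-1}}\uE_i\ \cong\ \OO(e_{i-1})\otimes\Lambda^{k-k_{i-1}}Q_i\qquad(k_{i-1}<k\leq k_i)
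\end{equation}
of $\Lambda^k\uE$. In particular $W_k\neq0$.

Fix a tangent cone, and pass to a subsequence along which Proposition \ref{p:order}(2) holds for all the families $S_i$ and $W_k$. Let $\Omega=\pi^{-1}(U)\setminus\Sigma$, which is the complement of a thin set. The fibre of $\E$ at $\lambda_jz$ is $\uE|_{[z]}$ for every $j$. So for $z\in\Omega$ and large $j$ we have linear isomorphisms
$$\phi_j(z)=u_j(z):\uE|_{[z]}\longrightarrow\E_\infty|_z .$$
If $W$ is one of our families and $c_j$ are its constants, then
\begin{equation}\label{e:limit}
w^\infty(z)=\lim_j c_j\,\phi_j(z)\,\underline w([z])\qquad(w\in W,\ z\in\Omega).
\end{equation}
Let $G\subset\Lambda^k\uE$ be spanned by these $\underline w$. By \eqref{e:limit} the linear maps $c_j\phi_j(z)$ converge on a spanning set of $G|_{[z]}$, hence on all of it. We obtain a map over $\Omega$,
\begin{equation}\label{e:map}
\phi_W=\lim_jc_j\phi_j|_{\pi^*G}:\ \pi^*G\longrightarrow\Lambda^k\E_\infty .
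\end{equation}
It sends $\pi^*\underline w$ to $w^\infty$, so \emph{$\phi_W$ is holomorphic, non-zero, and of weight $d(W)$}.

\begin{lem}\label{l:lower}
$d(S_i)\geq\mu_i$ for all $i$.
\end{lem}

\begin{proof}
Let $q\leq i$ be the first index for which $\phi_{S_i}:\pi^*\uE_i\to\E_\infty$ does not vanish on $\pi^*\uE_q$. It induces a non-zero map $\pi^*Q_q\to\E_\infty$ of weight $d(S_i)$. By Lemma \ref{l:schur}, $d(S_i)\geq\mu_q\geq\mu_i$.
\end{proof}

\begin{prop}\label{p:key}
$d(W_k)=\nu_k$ for all $k$.
\end{prop}

\begin{proof}
By \eqref{e:super} and Lemma \ref{l:lower}, $d(W_k)-\nu_k$ is non-decreasing in $k$, and it is zero for $k=0$. So it suffices to prove
\begin{equation}\label{e:det}
d(W_{k_l})\leq e_l .
\end{equation}
Under the trivialization $\det\E=\iota_*\pi^*\OO(e_l)\cong\OO$, the members of $W_{k_l}$ are homogeneous polynomials of degree $e_l$, not all zero. Hence $d(W_{k_l})=e_l$.
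\end{proof}

To finish we apply the equality case of Lemma \ref{l:schur} to $\phi_{W_k}$, for two values of $k$ attached to each $i$.

\medskip\noindent\emph{The flag.} Take $k=k_i$. Then $G_k=\det\uE_i\cong\OO(e_i)$, and $\phi_{W_k}$ has weight $e_i$. So $\phi_{W_k}$ vanishes nowhere on $\Omega$, and its image is spanned by a parallel unit section $\sigma_i$ of $\Lambda^{k_i}\E_\infty$. By \eqref{e:map}, the lines $\phi_j(\det\uE_i)$ converge to $\C\sigma_i$ at each point of $\Omega$. The Pl\"ucker map is a closed embedding. Hence $\sigma_i$ is decomposable, and the subspaces $\phi_j(\uE_i)$ converge pointwise to
$$V_i=\{v\in\E_\infty:\ \sigma_i\wedge v=0\}.$$
This is a parallel sub-bundle of rank $k_i$ over $\Omega$. Inclusions of subspaces pass to the limit, so
$$0=V_0\subset V_1\subset\cdots\subset V_l=\E_\infty|_\Omega .$$
Thus $\E_\infty|_\Omega$ is the orthogonal sum of the parallel sub-bundles $N_i=V_i\cap V_{i-1}^\perp$, and $\rk N_i=\rk Q_i$.

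\medskip\noindent\emph{The quotients.} Take $k=k_{i-1}+1$, and put $\sigma_0=1$. Then $G_k\cong Q_i(e_{i-1})$ over $U$. This sheaf is stable of slope $\nu_k$, which is the weight of $\phi_{W_k}$. So a multiple of $\phi_{W_k}$ is a parallel isometric embedding of $\Cone(Q_i(e_{i-1}))\cong\Cone(Q_i)$ in $\Lambda^k\E_\infty$. By \eqref{e:G} and \eqref{e:map}, its image lies in
$$\lim_j\ \phi_j(\det\uE_{i-1})\wedge\phi_j(\uE_i)=\sigma_{i-1}\wedge V_i .$$
The map $v\mapsto\sigma_{i-1}\wedge v$ is a parallel isometry from $N_i$ onto $\sigma_{i-1}\wedge V_i$. We obtain a parallel isometric embedding $\Cone(Q_i)\to N_i$, which is onto because the ranks agree.

\medskip
Summing over $i$ gives a parallel isometry $\bigoplus_i\Cone(Q_i)\to\E_\infty$ over $\Omega$. It is holomorphic, so it extends to an isomorphism of reflexive sheaves on $\C^n$. By continuity it is a parallel isometry on the whole locally free locus. This proves Theorem \ref{main}. \qed

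\subsection{Proof of Theorem \ref{thm2}}

Section \ref{s:main} used homogeneity only to define $S_i$ and $\phi_j$, and to prove \eqref{e:limit} and \eqref{e:det}. We supply these four items when $\uE=\hE|_D$ is optimal. Define $U$ and $\Omega$ as before. At points of $U$ the fibre dimension of $\hE$ equals its rank, so $\hE$ is locally free near $U$.

\medskip\noindent\emph{The families.} Replacing $\hE$ by $\hE(-eD)$ replaces $\uE$ by $\uE(e)$. As $\OO(-D)$ is $p$-ample, the stalk of $R^1p_*\hE(-eD)$ at $0$ vanishes for all large $e$ (relative Serre vanishing, \cite[Chapter IV]{BaSt}). So after a twist we may assume that each $\uE_i$ is globally generated, and that every global section of $\uE$ lifts to a section of $\hE$ near $D$. Let $S_1\subset\cdots\subset S_l$ be families of lifts of generators of $\uE_1,\dots,\uE_l$. After shrinking $B$, we regard them also as sections of $\E$. Define $W_k$ and $\nu_k$ as before, and let $\underline w$ denote the restriction of $w$ to $D$. Then \eqref{e:G} still holds.

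\medskip\noindent\emph{Proof of \eqref{e:det}.} Choose $w\in W_{k_l}$ with $\underline w\neq0$. In a trivialization of $\det\E$ it is a holomorphic function $g$. As a section of $\det\hE$ it does not vanish identically on $D$, so its divisor is the strict transform of the divisor of $g$. This cuts out on $D$ a divisor of degree $\ord_0g$, which agrees over $U$ with the divisor of $\underline w\in H^0(\OO(e_l))$. Hence $d(W_{k_l})\leq\ord_0g=e_l$.

\medskip\noindent\emph{The maps $\phi_j$.} Fix $z\in\Omega$, and choose members $t_a$ of $S_l$ which form a frame of $\hE$ near $[z]\in D$. For small $\lambda>0$ let $\theta_\lambda:\uE|_{[z]}\to\E|_{\lambda z}$ be the isomorphism sending $\underline t_a([z])$ to $t_a(\lambda z)$. Put $\phi_j(z)=u_j(z)\theta_{\lambda_j}$. These maps are used only pointwise, so their dependence on $z$ does not matter. The coefficients of any $s\in S_l$ in the frame $t_a$ are holomorphic near $[z]$, and so change by $O(\lambda)$ between $[z]$ and $\lambda z$. Therefore
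\begin{equation}\label{e:error}
|s(\lambda z)-\theta_\lambda\,\underline s([z])|\leq C\lambda\,|S_l(\lambda z)|\leq\lambda^{1+d(S_l)+o(1)} .
\end{equation}

\medskip\noindent\emph{Proof of \eqref{e:limit} where it is needed.} The constants of $S_i$ are $c_j=\lambda_j^{-d(S_i)+o(1)}$. So if $d(S_i)<1+d(S_l)$, then \eqref{e:error} gives \eqref{e:limit} for $S_i$, and the proof of Lemma \ref{l:lower} gives $d(S_i)\geq\mu_i$. This applies to $i=l$. If instead $d(S_i)\geq1+d(S_l)$, then $d(S_i)\geq1+\mu_l>\mu_i$ by optimality. Thus Lemma \ref{l:lower} holds for all $i$, and Proposition \ref{p:key} follows.

Put $\delta=1+\mu_l-\mu_1>0$. For $s\in S_i$ we now have $|s(\lambda z)|\leq\lambda^{\mu_i+o(1)}$, while the error in \eqref{e:error} is at most $\lambda^{\mu_i+\delta+o(1)}$. Expanding the wedge product, we get
$$|w(\lambda z)-\theta_\lambda\,\underline w([z])|\leq\lambda^{\nu_k+\delta+o(1)}\qquad(w\in W_k).$$
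The constants of $W_k$ are $c_j=\lambda_j^{-\nu_k+o(1)}$, so \eqref{e:limit} holds for every $W_k$. The construction of the flag and the identification of its quotients now apply without change. This proves Theorem \ref{thm2}. \qed

\subsection{Discussion}

The reflexivity of $Gr^{HNS}(\uE)$ plays no role above, because the isomorphism is built over $\Omega$, where $\pi^*Q_i$ and $\pi^*Q_i^{**}$ agree. For the same reason the argument does not see the sheaves $Q_i^{**}/Q_i$. Chen-Sun \cite{CS2,CS4} show that these determine the cycle along which curvature concentrates. That result is not part of Theorems \ref{main} and \ref{thm2}, and we do not reprove it. We also obtain no rate of convergence; for direct sums of stable bundles a rate is given in \cite{JSW}.

\end{document}
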